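\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the threshold for rapid mixing\\ of Kempe changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wang--Swendsen--Koteck\'y (WSK) algorithm samples a $k$-colouring of a graph by repeatedly choosing two colours and swapping them on a random set of Kempe chains. Mohar conjectured that it is ergodic whenever $k\geq 3$ is at least the maximum degree. Apart from the triangular prism, this was confirmed by Feghali, Johnson and Paulusma and by Bonamy, Bousquet, Feghali and Johnson, who left the speed of convergence open.

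We prove that, throughout this range, the algorithm mixes in time polynomial in $k$ and the number of vertices. We also prove that, for every $k\geq 3$, there are graphs of maximum degree $k+1$ on which it is ergodic but needs exponential time. So the threshold for rapid mixing is exactly the bound in Brooks' Theorem. In particular, the algorithm mixes rapidly with four colours on the Kagom\'e lattice and with six colours on the triangular lattice.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, $k\geq 3$ is an integer, and colourings are proper and use the colours $[k]=\{1,\dots,k\}$. Let $\alpha$ be a set of two colours. Given a colouring of a graph $G$, an \emph{$\alpha$-chain} is a component of the subgraph induced by the vertices coloured from $\alpha$. To \emph{swap} a chain is to exchange the two colours on it, and this operation is a \emph{Kempe change}. We write $\Omega(G)$ for the set of colourings of $G$, and $\cK_k(G)$ for the graph on $\Omega(G)$ whose edges are the Kempe changes.

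In one step of the \emph{WSK algorithm}~\cite{WSK}, a pair $\alpha$ is chosen uniformly at random and each $\alpha$-chain is swapped independently with probability $1/2$. This Markov chain converges to the uniform distribution precisely when $\cK_k(G)$ is connected. A conjecture of Mohar~\cite{Mohar} on when this happens was settled for $k=3$ by Feghali, Johnson and Paulusma, and for $k\geq4$ by Bonamy, Bousquet, Feghali and Johnson.

\begin{theorem}[\cite{BBFJ,FJP}]\label{thm:mohar}
Let $G$ be a connected graph of maximum degree at most $k$ that is not $K_{k+1}$ and, if $k=3$, is not the triangular prism. Then $\cK_k(G)$ is connected.
\end{theorem}

Bonamy et al.~\cite{BBFJ} pointed out that this says nothing about how long the algorithm must be run. We answer that question. Let $\gamma(G)$ be the spectral gap of the WSK algorithm on $G$.

\begin{theorem}\label{thm:fast}
There is an absolute constant $C$ such that, for all $k\geq 3$, every $n$-vertex graph $G$ as in Theorem~\ref{thm:mohar} satisfies $\gamma(G)\geq (nk)^{-C}$.
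\end{theorem}

The bound on the degree cannot be raised for any $k$, even if we consider only graphs on which the algorithm is ergodic.

\begin{theorem}\label{thm:slow}
For every $k\geq3$ there are a constant $c>0$ and infinitely many connected graphs $G$ of maximum degree at most $k+1$ such that $\cK_k(G)$ is connected and $\gamma(G)\leq e^{-c|V(G)|}$.
\end{theorem}

These theorems can also be read as statements about $\cK_k(G)$. Up to maximum degree $k$, it has inverse-polynomial edge expansion. At maximum degree $k+1$, it can have an exponentially narrow bottleneck. In the former range, a polynomial bound on its diameter was found by Bonamy, Delecroix and Legrand-Duchesne~\cite{BDL}.

We briefly review earlier work on mixing, writing $\Delta$ for the maximum degree. Jerrum~\cite{Jerrum} proved that single-vertex changes mix rapidly if $k>2\Delta$, and Vigoda~\cite{Vigoda} used Kempe changes to reach $k>11\Delta/6$. After several improvements of the constant (see~\cite{Yang}), Mizgerd~\cite{Mizgerd} recently proved rapid mixing for all $k\geq\Delta+2$; he reports an independent proof by Shi and Shao. Mizgerd's paper is the closest to ours. It shows that a chain that swaps only acyclic Kempe chains has spectral gap at least $(k-\Delta)/2$, and we rely on the inequality behind this bound. For other recent work on the WSK algorithm, see~\cite{WYZ}.

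In the other direction, \L uczak and Vigoda~\cite{LV} found bipartite graphs on which the WSK algorithm is exponentially slow when $3\leq k<\Delta/(20\log\Delta)$. Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV} proved that, for even $k<\Delta$, colourings cannot be approximately counted in polynomial time unless $\mathrm{NP}=\mathrm{RP}$. Theorem~\ref{thm:slow} needs no complexity assumption and no condition on parity.

In Section~\ref{sec:wsk} we derive the consequences for mixing times and for lattices. Section~\ref{sec:pre} collects our tools. Theorems~\ref{thm:fast} and~\ref{thm:slow} are proved in Sections~\ref{sec:fast} and~\ref{sec:slow}, and Section~\ref{sec:final} contains some remarks.

Let us end this section by describing the difficulty in Theorem~\ref{thm:fast}. Mizgerd's calculation still gives a positive bound when $k=\Delta+1$, but for a $k$-regular graph it gives exactly zero. If we delete an edge $e$, it gains something, though only on chains that contain an end of $e$. We show that this gain can be carried back to the original graph, provided functions on colourings can be extended cheaply to colourings that violate $e$. Doing so for each edge in turn deals with every connected graph in which just one vertex has a colour to spare. Regular graphs are then treated with the decomposition used in~\cite{BBFJ,FJP}, together with a counting version of the degree-choosability theorem.

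\section{Efficiency of the WSK algorithm}\label{sec:wsk}

For real functions on a finite set, inner products and norms are taken with respect to counting measure. We write $\cV(f)$ for the minimum of $\|f-c\|^2$ over constants $c$; it is attained at the mean of $f$. For $f$ on $\Omega(G)$, let
\[
\cE(f)=\sum_{\sigma\sigma'\in E(\cK_k(G))}\bigl(f(\sigma)-f(\sigma')\bigr)^2,
\]
and let $\lambda(G)$ be the minimum of $\cE(f)/\cV(f)$ over non-constant $f$.

The colourings obtained from a given one by swapping sets of $\alpha$-chains form an \emph{$\alpha$-cube} $Q$. If $G$ has $n$ vertices, $Q$ is a hypercube of dimension at most $n$, so its non-zero Laplacian eigenvalues lie between $2$ and $2n$. Hence the contribution $\cE_Q(f)$ of its edges to $\cE(f)$ satisfies
\begin{equation}\label{eq:cube}
2\cV(f|_Q)\leq\cE_Q(f)\leq 2n\cV(f|_Q).
\end{equation}
The transition matrix $P$ of the WSK algorithm is the mean, over $\alpha$, of the projections that average over $\alpha$-cubes. So $P$ is positive semidefinite, and $\ip{f}{f-Pf}=\binom k2^{-1}\sum_{\alpha,Q}\cV(f|_Q)$. By~\eqref{eq:cube},
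\[
\frac{\lambda(G)}{nk^2}\leq\gamma(G)\leq\lambda(G).
\]
It therefore suffices to prove both theorems for $\lambda(G)$.

By standard estimates~\cite[Chapter 12]{LP}, the number of steps needed to come within total variation distance $\varepsilon$ of uniform, from the worst initial colouring, lies between $(\gamma(G)^{-1}-1)\log(1/(2\varepsilon))$ and $\lceil\gamma(G)^{-1}\log(k^n/\varepsilon)\rceil$. It is thus polynomial in Theorem~\ref{thm:fast} and exponential in Theorem~\ref{thm:slow}.

The uniform distribution on $\Omega(G)$ is the $k$-state antiferromagnetic Potts model at zero temperature, which the algorithm was designed to simulate. The triangular and Kagom\'e lattices on the torus, as defined in~\cite{BBFJ}, are connected, not complete, and regular of degrees $6$ and $4$. So Theorem~\ref{thm:fast} has the following special case.

\begin{theorem}
The WSK algorithm mixes in polynomial time on the toroidal triangular lattice if $k\geq6$, and on the toroidal Kagom\'e lattice if $k\geq4$.
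\end{theorem}

On certain tori, the algorithm is not even ergodic for the triangular lattice with $k=4$ or the Kagom\'e lattice with $k=3$~\cite{MS1,MS2}. Our methods do not reach the triangular lattice with $k=5$.

\section{Preliminaries}\label{sec:pre}

When discussing an $n$-vertex graph, we write $X\lesssim Y$ if $X\leq(nk)^{C}Y$ for an absolute constant $C$. Our aim in Theorem~\ref{thm:fast} is $\cV(f)\lesssim\cE(f)$.

\begin{lem}\label{lem:pairs}
Let $f$ and $g$ be functions on $\Omega(G)$.
\begin{enumerate}
\item[(a)] Consider a multiset of pairs $(\sigma,\sigma')$, each contained in a cube, in which each colouring occurs $\lesssim1$ times. Then $\sum(f(\sigma)-f(\sigma'))^2\lesssim\cE(f)$.
\item[(b)] If $\|f-g\|^2\lesssim\cE(f)$, then $\cE(g)\lesssim\cE(f)$. If also $\cV(g)\lesssim\cE(g)$, then $\cV(f)\lesssim\cE(f)$.
\item[(c)] If $g$ is the average of $f$ over all permutations of the colours, then $\|f-g\|^2\lesssim\cE(f)$.
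\end{enumerate}
\end{lem}

\begin{proof}
For (a), compare $f(\sigma)$ and $f(\sigma')$ with the mean of $f$ on their cube and use~\eqref{eq:cube}. For (b), note that $\cE(f-g)\lesssim\|f-g\|^2$, as $\cK_k(G)$ has maximum degree at most $nk$. For (c), part (a) gives $\|f-f\circ\pi\|^2\lesssim\cE(f)$ for each transposition $\pi$. Every permutation is a product of fewer than $k$ transpositions, so the triangle inequality gives the same bound for all $\pi$.
\end{proof}

Now let $H$ be a graph with lists $L(v)\subseteq[k]$, and let $\Omega(H,L)$ be its set of $L$-colourings. The \emph{surplus} of a vertex is $s(v)=|L(v)|-\deg_H(v)$, and $s(T)=\sum_{v\in T}s(v)$. We call $L$ a \emph{degree-assignment} if no surplus is negative. We need some known results.

\begin{lem}[\cite{ERT}]\label{lem:ert}
Every $2$-connected graph that is neither complete nor an odd cycle has an induced subgraph that is an even cycle with at most one chord. Such a subgraph can be coloured from each of its degree-assignments.
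\end{lem}

\begin{lem}[see~\cite{LVM,Mohar}]\label{lem:lvm}
The graph $\cK_k(G)$ is connected if $G$ is bipartite, or if $\cK_k(G-v)$ is connected for some vertex $v$ of degree less than $k$.
\end{lem}

An \emph{$\alpha$-tree} of an $L$-colouring is an $\alpha$-chain that is a tree and has $\alpha\subseteq L(v)$ for each of its vertices $v$. Swapping one is a \emph{tree change}. When we work with lists, only tree changes are allowed, and $\alpha$-cubes are defined by swapping sets of $\alpha$-trees. We write $\cT(f)$ for the corresponding version of $\cE(f)$. Parts (a) and (b) of Lemma~\ref{lem:pairs} hold for $\cT$, with the same proofs.

On an $\alpha$-cube $Q$, encode the two states of each $\alpha$-tree $T$ by a sign $\xi_T$. A \emph{mode} is a triple $I=(\alpha,Q,S)$, where $S$ is a non-empty set of these trees. Let $\chi_I$ equal $|Q|^{-1/2}\prod_{T\in S}\xi_T$ on $Q$ and $0$ elsewhere, and let $\hat f(I)=\ip{f}{\chi_I}$. For fixed $\alpha$, the $\chi_I$ are orthonormal. Let $T_I$ be a tree in $S$ with fewest vertices, ties being broken by a fixed ordering of the subsets of $V(H)$. Put $r_I=r(S)=1/|T_I|$ and $r(\emptyset)=0$. Following~\cite{Mizgerd}, define
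\[
Mf=\sum_I r_I\hat f(I)\chi_I,
\]
and let $M_\alpha$ be the part of this sum with a given $\alpha$. Since $\cT(f)=\sum_I2|S|\hat f(I)^2$,
\begin{equation}\label{eq:MT}
\ip{f}{Mf}\leq\cT(f)\leq2n^2\ip{f}{Mf}.
\end{equation}

\begin{lem}[Mizgerd~\cite{Mizgerd}]\label{lem:miz}
For all $H$ and $L$, and every function $f$ on $\Omega(H,L)$,
\[
\|Mf\|^2\geq\frac12\sum_I s(T_I)\,r_I^2\,\hat f(I)^2 .
\]
\end{lem}

\begin{proof}
For $k=3$ this is~\cite[Lemma 2.2]{Mizgerd}. That lemma concerns the $3$-colourings of an arbitrary graph with marked vertices, where only trees without marks are swapped. In place of $s(T)$ it has $|T|+2-|\partial T|=\sum_{v\in T}(3-\deg v)$, where $\partial T$ is the set of edges leaving $T$. To obtain our form, attach to each $v$ a marked leaf for each colour missing from $L(v)$, and consider functions that vanish unless the leaves have those colours.

For larger $k$ we repeat, with lists, the calculation in the proof of~\cite[Theorem 2.1]{Mizgerd}. For a set $\Gamma$ of three colours, let $M_\Gamma=\sum_{\alpha\subset\Gamma}M_\alpha$. If $\alpha$ and $\beta$ are disjoint, then $M_\alpha$ and $M_\beta$ commute and are positive semidefinite. Hence
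\[
\|Mf\|^2\geq\sum_\Gamma\|M_\Gamma f\|^2-(k-3)\sum_\alpha\|M_\alpha f\|^2.
\]
To bound $\|M_\Gamma f\|^2$, fix the colour classes outside $\Gamma$ and apply the case $k=3$ to the rest of the graph. If $\Gamma=\alpha\cup\{c\}$, the surplus there of an $\alpha$-tree $T$ is
\[
2+|\{v\in T:c\in L(v)\}|-|\{\text{edges from $T$ to vertices coloured $c$}\}|.
\]
The sum of this over $c\notin\alpha$ is $s(T)+2(k-3)$. As $\sum_\alpha\|M_\alpha f\|^2=\sum_Ir_I^2\hat f(I)^2$, the lemma follows.
\end{proof}

Our last tool is a counting version of the degree-choosability theorem. The device of moving an uncoloured vertex around the graph is familiar from algorithmic proofs of Brooks' Theorem~\cite{PS}.

\begin{lem}\label{lem:count}
Let $L$ be a degree-assignment of $H$ with $\Omega(H,L)\neq\emptyset$. If $Y$ is a set of at most eight vertices, then $|\Omega(H-Y,L)|\lesssim|\Omega(H,L)|$.
\end{lem}

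\begin{proof}
The hypotheses pass to induced subgraphs, so we may assume that $Y=\{v\}$ and that $H$ is connected. Call a colouring of $H-w$ \emph{stuck} if it does not extend to $w$. In that case each colour of $L(w)$ appears exactly once on the neighbours of $w$, and no other colour appears. We can then \emph{slide} to any neighbour $w'$: give $w$ the colour of $w'$ and uncolour $w'$.

A walk from $v$ \emph{releases} $\rho\in\Omega(H-v,L)$ if sliding along it reaches, possibly at once, a colouring that is not stuck. Extend the first such colouring to $H$. The result, the walk and the number of slides determine $\rho$. So it suffices to find $\lesssim1$ walks of length at most $2n$ such that each $\rho$ is released by one of them.

\smallskip
\noindent{\bf Case 1:} \emph{Some block of $H$ is neither complete nor an odd cycle.}

\smallskip\noindent
Let $D$ be the subgraph given by Lemma~\ref{lem:ert}. Take the walks that consist of a fixed shortest path from $v$ to $D$ followed by a path in $D$. There are $O(n)$ of these. Suppose we are still stuck on reaching $D$. By Lemma~\ref{lem:ert}, the current colouring of $H-D$ extends to some $\varphi\in\Omega(H,L)$. Whenever we are stuck at $w$, slide to the neighbour that has colour $\varphi(w)$. This neighbour disagrees with $\varphi$, whereas the vertices outside $D$ and those already visited agree with $\varphi$. So we follow a path in $D$, and are eventually released.

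\smallskip
\noindent{\bf Case 2:} \emph{Every block of $H$ is complete or an odd cycle.}

\smallskip\noindent
Fix a shortest path from $v$ to each vertex. Take these paths, and their extensions by an edge or by a path inside a block that is a cycle. Suppose that none releases $\rho$. For each block $B$, let $u_B$ be its vertex nearest to $v$ and let $A_B=\rho(B-u_B)$. Let $A(w)$ be the union of the sets $A_B$ with $u_B=w$. Then $L(v)\subseteq A(v)$. We claim that $B$ cannot be coloured from $A_B$, and that
\begin{equation}\label{eq:block}
L(w)\subseteq A_B\cup A(w)\qquad\text{for all }w\in B-u_B .
\end{equation}
Indeed, slide to $u_B$ and then to $w$. The neighbours of $w$ in $B$ now have colours in $A_B$, its other neighbours are unchanged, and we are stuck. This proves~\eqref{eq:block}. If $B$ is complete, then $|A_B|=|B|-1$. If $B$ is an odd cycle $u_Bw_1\cdots w_m$, let $c_i=\rho(w_i)$, with indices modulo $m$. The two neighbours of $w_i$ in $B$ have colours $c_i,c_{i+1}$ when we reach $w_i$ in one direction, and $c_i,c_{i-1}$ when we reach it in the other. We are stuck both times, so $c_{i-1}=c_{i+1}$ and $|A_B|=2$. This proves the claim.

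Now let $\varphi\in\Omega(H,L)$. We show that $\varphi(u_B)\notin A_B$ for each $B$, starting with the blocks furthest from $v$. By induction, $\varphi(w)\notin A(w)$ for $w\in B-u_B$, and so $\varphi(w)\in A_B$ by~\eqref{eq:block}. As $B$ cannot be coloured from $A_B$, we get $\varphi(u_B)\notin A_B$. Thus $\varphi(v)\notin A(v)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

Proposition~\ref{prop:surplus}, with all lists equal to $[k]$, proves the theorem when $G$ is not $k$-regular. Propositions~\ref{prop:cut} and~\ref{prop:three} prove it for $k$-regular graphs that are, respectively, not $3$-connected and $3$-connected.

\subsection{Graphs with a colour to spare}

In this subsection, $L$ is a degree-assignment of $H$ and every component of $H$ has a vertex of positive surplus. We write $\Omega=\Omega(H,L)$.

\begin{prop}\label{prop:surplus}
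Every function $f$ on $\Omega$ satisfies $\cV(f)\lesssim\cT(f)$.
\end{prop}

We use a version of the lifting argument of Las Vergnas and Meyniel~\cite{LVM}. To \emph{$\alpha$-fill} an uncoloured vertex $w$, give it the least colour of $L(w)\setminus\alpha$ that is absent from its neighbours. If there is none, but fewer than $|L(w)\cap\alpha|$ neighbours are coloured from $\alpha$, give it the least available colour of $L(w)\cap\alpha$. Otherwise $w$ cannot be $\alpha$-filled. Note that $w$ can be $\alpha$-filled if it has fewer than $|L(w)|$ coloured neighbours.

Suppose two partial colourings lie in a common $\alpha$-cube. They still do so after a vertex is uncoloured in both. Moreover, $w$ can be $\alpha$-filled in both or in neither, and the results again lie in a common $\alpha$-cube. This is because $w$ either receives the same colour outside $\alpha$, or becomes a one-vertex chain with the same colour, or has $\alpha\subseteq L(w)$ and becomes a leaf of an existing chain.

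\begin{lem}\label{lem:connected}
The set $\Omega$ is non-empty and is connected by tree changes.
\end{lem}

\begin{proof}
Let $w$ have positive surplus. By induction, the lemma holds for $H-w$. Each change of an $\alpha$-tree of $H-w$ lifts to $H$ by $\alpha$-filling $w$, and two colourings that differ only at $w$ differ by a tree change.
\end{proof}

For the next two lemmas, fix an edge $e=uv$. Primes refer to $H-e$ with the same lists, so $\Omega\subseteq\Omega'$.

\begin{lem}\label{lem:extend}
For every $f$ on $\Omega$ there is a function $h$ on $\Omega'$ such that
\[
\cT'(h)+\|f-h|_\Omega\|^2\lesssim\cT(f).
\]
\end{lem}

\begin{proof}
Let $P=p_0\cdots p_\ell$ be a shortest path from $p_0=v$ to a vertex of positive surplus. Each $L$-colouring $\tau$ of $H-P$ extends greedily to $H$; let $\Omega_\tau$ be its set of extensions. For $\rho\in\Omega'$ with restriction $\tau$ to $H-P$, let $h(\rho)$ be the mean of $f$ on $\Omega_\tau$.

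We first show that $\|f-h|_\Omega\|^2\lesssim\cT(f)$, by the encoding method of Jerrum and Sinclair~\cite{JS}. Given $\varphi,\psi\in\Omega_\tau$, we transform $\varphi$ into $\psi$ as follows. Suppose that the current colouring agrees with $\psi$ before $p_i$ and with $\varphi$ from $p_i$ onwards. Let $j\geq i$ be least such that $j=\ell$ or $\psi(p_j)\neq\varphi(p_{j+1})$. We recolour $p_i,\dots,p_j$ from right to left. If $p_t$ is the last of these not yet treated, let $t'\in[i,t]$ be greatest such that $t'=i$ or $\varphi(p_{t'-1})\neq\psi(p_{t'})$, and give $p_{t'},\dots,p_t$ their colours under $\psi$.

The result is an $L$-colouring. By the choice of $j$ and $t'$, this step either does nothing or exchanges two colours on the induced path $p_{t'}\cdots p_t$. In the latter case it is a tree change, because we have an $L$-colouring both before and after it. So we reach $\psi$ in at most $n$ tree changes.

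Let $\sigma$ be the colouring before such a step. Let $\bar\sigma$ take its values on $P$ from $\varphi$ where $\sigma$ takes them from $\psi$, and vice versa. Then $\bar\sigma$ is proper on $P-\{p_i,p_t,p_j\}$. Apply Lemma~\ref{lem:count} to $P$ with the lists left by $\tau$: there are $\lesssim|\Omega_\tau|$ possibilities for $(i,t,j,\bar\sigma)$. These data and $\sigma$ determine $(\varphi,\psi)$, so each tree change is used by $\lesssim|\Omega_\tau|$ pairs. Now
\[
\cV(f|_{\Omega_\tau})=\frac1{2|\Omega_\tau|}\sum_{\varphi,\psi\in\Omega_\tau}\bigl(f(\varphi)-f(\psi)\bigr)^2 .
\]
Applying the Cauchy--Schwarz inequality along each sequence and summing over $\tau$ gives $\|f-h|_\Omega\|^2\lesssim\cT(f)$. By Lemma~\ref{lem:pairs}(b), $\cT(h|_\Omega)\lesssim\cT(f)$.

It remains to show that $\cT'(h)\lesssim\cT(h|_\Omega)$. For each $\alpha$ we define a map $\Lambda_\alpha:\Omega'\to\Omega$. First uncolour $p_0$. When $p_i$ is the uncoloured vertex, $\alpha$-fill it and stop if this is possible. Otherwise uncolour $p_{i+1}$, then $\alpha$-fill $p_i$, and continue. We stop at $p_\ell$ at the latest. Only $P$ is altered, so $h(\Lambda_\alpha\rho)=h(\rho)$. By the remarks on filling, $\Lambda_\alpha$ maps each $\alpha$-cube into an $\alpha$-cube.

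We claim that each colouring has at most $2n$ preimages. Fix the index at which we stop, and try to undo the steps. If $p_i$ could not be $\alpha$-filled, then its neighbours showed each colour of $L(p_i)\setminus\alpha$ once, and no other colour outside $\alpha$. So if $p_i$ received a colour outside $\alpha$, this was the old colour of $p_{i+1}$. Otherwise the old colour of $p_{i+1}$ was in $\alpha$. It is then determined by the list of $p_{i+1}$ and the colours of its other neighbours, unless $\alpha\subseteq L(p_{i+1})$ and none of those neighbours is coloured from $\alpha$. But in that event $p_{i+1}$ can be $\alpha$-filled, so this ambiguity arises only at the last step. Finally, $\rho$ is determined by its restriction to $H-p_0$ and the colour of $p_0$. Thus the claim holds for colourings of $H-p_0$, and $\Lambda_\alpha$ is at most $2nk$-to-one. Lemma~\ref{lem:pairs}(a), applied to the images of the tree changes of $\Omega'$, completes the proof.
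\end{proof}

Say that $e$ \emph{leaves} a tree if exactly one end of $e$ is in it. For $g$ on $\Omega$, put
\[
D_e(g)=\sum_{I:\ e\text{ leaves }T_I}r_I^2\,\hat g(I)^2 .
\]
For $h$ on $\Omega'$, let $Kh=M(h|_\Omega)-(M'h)|_\Omega$. In the next lemma it is essential that the coefficient of $\|Kh\|^2$ is $1$.

\begin{lem}\label{lem:comm}
Every $h$ on $\Omega'$ satisfies $\|M'h\|^2\geq\|Kh\|^2+\frac12D_e(h|_\Omega)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:miz} to $H-e$. All its terms are non-negative, and $s'(T)$ is at least the number of ends of $e$ in $T$.

Call an $\alpha$-cube of $\Omega'$ \emph{inner} if both $u$ and $v$ are coloured from $\alpha$. Any other $\alpha$-cube that meets $\Omega$ is also an $\alpha$-cube of $\Omega$, with the same trees, and $M_\alpha$ and $M'_\alpha$ agree on it. Every mode counted by $D_e$ lies on such a cube, so these cubes contribute at least $\frac12D_e(h|_\Omega)$.

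Each colouring in $\Omega$ lies in exactly one inner cube. So it suffices to show that each inner $\alpha$-cube $Q$ contributes at least the squared norm of $Kh$ on $Q\cap\Omega$, where $Kh=M_\alpha(h|_\Omega)-M'_\alpha h$.

Call a tree of $Q$ \emph{near} if it contains $u$ or $v$, and \emph{far} otherwise. Far trees are also $\alpha$-trees in $H$. Expand $h|_Q$ in the products of their signs. The parts are orthogonal on both $Q$ and $Q\cap\Omega$, and both operators respect this decomposition. We may therefore assume that, for one set $R$ of far trees,
\[
h|_Q=\prod_{T\in R}\xi_T\cdot\sum_{S}x_S\prod_{T\in S}\xi_T ,
\]
where $S$ ranges over the sets of near trees. From now on we suppress the first product, and divide all sums over colourings by the number of states of the far trees.

Let $\epsilon_S=\max\{r(S)-r(R),0\}$. The operator $M'_\alpha-r(R)$ multiplies $x_S$ by $\epsilon_S$. If $\epsilon_S>0$, the smallest trees of $R\cup S$ are near. Put $y_S=r(S)|x_S|$ in that case, and $y_S=0$ otherwise. Thus $\epsilon_S|x_S|\leq y_S$.

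\smallskip
\noindent{\bf Case 1:} \emph{There is at most one near tree.}

\smallskip\noindent
The chain of $H$ that contains $e$ is not an $\alpha$-tree, so $M_\alpha$ acts as multiplication by $r(R)$. If there is no near tree, then $Kh=0$. Otherwise let $T$ be the near tree, and let $j\in\{1,2\}$ be the number of ends of $e$ in it. At most $j$ values of $\xi_T$ occur in $Q\cap\Omega$, so the squared norm of $Kh$ is at most $jy_{\{T\}}^2$. The contribution of $Q$ is at least $\frac12\cdot j\cdot2y_{\{T\}}^2$.

\smallskip
\noindent{\bf Case 2:} \emph{There are two near trees $T_1$ and $T_2$.}

\smallskip\noindent
In $H$ they form one $\alpha$-tree $T_0$. Choose the signs so that $Q\cap\Omega$ is given by $\xi_{T_1}=\xi_{T_2}=\xi$. Write $1$, $2$ and $12$ for the non-empty sets of near trees, and let $\epsilon_0=\max\{1/|T_0|-r(R),0\}$. Then
\[
-Kh=\epsilon_{12}x_{12}+\bigl((\epsilon_1-\epsilon_0)x_1+(\epsilon_2-\epsilon_0)x_2\bigr)\xi .
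\]
We have $0\leq\epsilon_i-\epsilon_0\leq1/|T_i|-1/|T_0|$, and $\epsilon_0=0$ if $\epsilon_i=0$. Hence
\[
(\epsilon_i-\epsilon_0)|x_i|\leq\Bigl(1-\frac{|T_i|}{|T_0|}\Bigr)y_i\qquad(i=1,2).
\]
The two factors in brackets sum to $1$. By convexity, the squared norm of $Kh$ is at most $2(y_{12}^2+y_1^2+y_2^2)$. The contribution of $Q$ is at least $\frac12\cdot4(y_{12}^2+y_1^2+y_2^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surplus}]
We may assume that $|\Omega|>1$. By Lemma~\ref{lem:connected} and~\eqref{eq:MT}, the kernel of $M$ consists of the constants. Let $\theta$ be its least positive eigenvalue, and let $Mf=\theta f$ with $\|f\|=1$. By~\eqref{eq:MT}, it suffices to prove that $1\lesssim\theta$.

Fix an edge $e$, and choose $h$ on $\Omega'$ to minimise the non-negative quadratic function
\[
J=\ip{h}{M'h}+\|g\|^2,\qquad\text{where }g=f-h|_\Omega .
\]
By Lemma~\ref{lem:extend} and~\eqref{eq:MT}, $J\lesssim\theta$. At the minimum, $M'h$ equals $g$ on $\Omega$ and vanishes elsewhere. Hence $J=\ip fg$ and $\|M'h\|=\|g\|$. Using Lemma~\ref{lem:comm}, we obtain
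\begin{align*}
\theta J=\ip{Mf}{g}&=\ip{Mg}{g}+\ip{Kh}{g}+\|g\|^2\\
&\geq\ip{Mg}{g}+\tfrac12\bigl(\|M'h\|^2-\|Kh\|^2\bigr)\\
&\geq D_e(g)+\tfrac14D_e(h|_\Omega)\ \geq\ \tfrac18D_e(f).
\end{align*}
So $D_e(f)\lesssim\theta^2$ for every edge $e$. A tree that no edge leaves is a component of $H$, and has positive surplus. By Lemma~\ref{lem:miz} for $H$ itself,
\[
\theta=\sum_Ir_I\hat f(I)^2\leq n\sum_Ir_I^2\hat f(I)^2\leq n\Bigl(\sum_eD_e(f)+2\|Mf\|^2\Bigr)\lesssim\theta^2 .\qedhere
\]
\end{proof}

\subsection{Regular graphs that are not 3-connected}

\begin{lem}\label{lem:glue}
Let $G_1$ and $G_2$ be connected graphs of maximum degree at most $k$, neither of them $k$-regular, whose common vertices form a clique $S$ in both. Then $\cV(f)\lesssim\cE(f)$ for every $f$ on $\Omega(G_1\cup G_2)$.
\end{lem}

\begin{proof}
Let $\Omega=\Omega(G_1\cup G_2)$. Average $f$ over the permutations of the colours absent from $S$, applied on $G_2$ only. The proof of Lemma~\ref{lem:pairs}(c), carried out for each colouring of $S$, shows that this changes $f$ by $\lesssim\cE(f)$ in squared norm. Then average over the permutations applied to the whole graph. By Lemma~\ref{lem:pairs}, we may assume that $f$ is invariant under both operations. So $f$ extends uniquely to a function $F$ on $\Omega(G_1)\times\Omega(G_2)$ that is invariant under permuting the colours in either coordinate.

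As $S$ is a clique, any function with this invariance has the same mean on the product as on $\Omega$. Variance is subadditive over the coordinates of a product, so Proposition~\ref{prop:surplus} for $G_1$ and $G_2$ gives
\[
\cV(f)\lesssim\sum_{\sigma\in\Omega}\ \sum_{\sigma'}\bigl(F(\sigma)-F(\sigma')\bigr)^2,
\]
where $\sigma'$ ranges over the pairs obtained from $(\sigma|_{G_1},\sigma|_{G_2})$ by a Kempe change in one coordinate. If the swapped chain misses $S$, then $\sigma'\in\Omega$. If it meets $S$, exchange its two colours throughout the other coordinate. This gives a member of $\Omega$ and does not alter $F$. In both cases the result lies in a cube with $\sigma$, and the operation is reversible. So Lemma~\ref{lem:pairs}(a) applies.
\end{proof}

\begin{prop}\label{prop:cut}
If $G$ is connected and $k$-regular but not $3$-connected, then $\cV(f)\lesssim\cE(f)$ for every $f$ on $\Omega(G)$.
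\end{prop}

\begin{proof}
Write $G=G_1\cup G_2$, where the two sides are induced subgraphs that meet in a minimum vertex cut. If the cut is a clique, apply Lemma~\ref{lem:glue}. So assume that $G$ is $2$-connected and that the cut consists of non-adjacent vertices $x$ and $y$. Each has a neighbour on each side.

As in~\cite{BBFJ}, we can arrange that $x$ has at least two neighbours in $G_1$ and $y$ has at least two in $G_2$. If renaming does not achieve this, then $x$ and $y$ each have just one neighbour on the same side, say $G_1$. The neighbour $u$ of $x$ there is not adjacent to $y$, for otherwise it would be a cutvertex. The cut $\{u,y\}$ then has the required property.

Now Lemma~\ref{lem:glue} applies to $G_1+xy$ and $G_2+xy$. The colourings of $G+xy$ form the set $\Omega_{\neq}$ of colourings of $G$ in which $x$ and $y$ differ, and a Kempe change of $G+xy$ stays within a cube of $G$. By Lemma~\ref{lem:pairs}(a), $\cV(f|_{\Omega_{\neq}})\lesssim\cE(f)$.

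Suppose that $\sigma(x)=\sigma(y)=a$. As $x$ has at most $k-2$ neighbours in $G_2$, some colour $b\neq a$ is absent from them. Likewise some $c\neq a$ is absent from the neighbours of $y$ in $G_1$. If $b\neq c$, exchange $b$ and $c$ throughout $G_1$. Then exchange $a$ and $b$ throughout $G_1-y$. Each step gives a proper colouring, and so stays within a cube, and we end in $\Omega_{\neq}$. Each colouring is reached by these steps from $\lesssim1$ choices of $\sigma$. Hence, if $\mu$ is the mean of $f$ on $\Omega_{\neq}$, Lemma~\ref{lem:pairs}(a) gives
\[
\cV(f)\leq\|f-\mu\|^2\lesssim\cE(f)+\cV(f|_{\Omega_{\neq}})\lesssim\cE(f).\qedhere
\]
\end{proof}

\subsection{3-connected regular graphs}

\begin{lem}\label{lem:overlap}
Let $G$ have maximum degree at most $k$, let $\varphi\in\Omega(G)$, and let $X$ be a set of at most four vertices. If $Z$ colourings agree with $\varphi$ on $X$, then $|\Omega(G)|\lesssim Z$.
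\end{lem}

\begin{proof}
Let $H=G-X$ and $L(w)=[k]\setminus\varphi(N(w)\cap X)$. This is a degree-assignment, and $|\Omega(H,L)|=Z>0$. For $\sigma\in\Omega(G)$, let $Y$ be the set of vertices $w$ of $H$ with $\sigma(w)\notin L(w)$. If $\sigma$ is uniformly random, then so is each $\sigma(w)$. At most $4k$ edges leave $X$, so the expected size of $Y$ is at most $4$. Thus $|Y|\leq8$ for at least half of all $\sigma$. Such a colouring is determined by $Y$, its values on $X\cup Y$, and a member of $\Omega(H-Y,L)$. Now apply Lemma~\ref{lem:count}.
\end{proof}

\begin{prop}\label{prop:three}
If $G$ is as in Theorem~\ref{thm:mohar}, and is $k$-regular and $3$-connected, then $\cV(f)\lesssim\cE(f)$ for every $f$ on $\Omega(G)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pairs}, we may assume that $f$ is invariant under permutations of the colours. For vertices $x\neq y$ with a common neighbour, let $\Omega_{xy}$ be the set of colourings with $\sigma(x)=\sigma(y)$. Call the non-empty sets of this form \emph{parts}. Every vertex has two neighbours coloured alike, so the parts cover $\Omega(G)$.

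The colourings with $\sigma(x)=\sigma(y)=1$ are the colourings of the connected graph $G-\{x,y\}$ from a degree-assignment in which a common neighbour of $x$ and $y$ has positive surplus. Tree changes of these are Kempe changes of $G$. By Proposition~\ref{prop:surplus} and the symmetry of $f$, we have $\cV(f|_{\Omega_{xy}})\lesssim\cE(f)$.

Suppose that two parts meet in a set of size $Z>0$, and that $f$ has means $\mu$ and $\mu'$ on them. Comparing both with $f$ on the intersection gives $Z(\mu-\mu')^2\lesssim\cE(f)$. By Lemma~\ref{lem:overlap},
\begin{equation}\label{eq:means}
|\Omega(G)|\,(\mu-\mu')^2\lesssim\cE(f).
\end{equation}

Every Kempe change takes place within a part. Indeed, a vertex of the swapped chain has two neighbours coloured alike, and the chain contains both or neither of them. So, by Theorem~\ref{thm:mohar}, the intersection graph of the parts is connected. There are at most $n^2$ parts, so~\eqref{eq:means} holds for any two of them. Fixing one mean $\mu$ and summing over the parts gives $\|f-\mu\|^2\lesssim\cE(f)$.
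\end{proof}

\section{Proof of Theorem~\ref{thm:slow}}\label{sec:slow}

In this section $k$ is fixed and $N$ is large. We first find a bipartite graph whose colourings break the symmetry between the colours. We then join two copies of it so that Kempe changes almost never alter their relative state. Random bipartite gadgets of this kind are used in~\cite{GSV,Sly}, and the form of the first moment below follows~\cite{GSV}. A generic choice of degrees spares us from solving the resulting optimisation problem.

A \emph{gadget} is a bipartite graph with $m$ dangling half-edges, called \emph{ports}, whose maximum degree, ports included, is at most $k+1$. A port has the colour of its vertex. For a colouring $\sigma$, let $\nu(\sigma)\in\mathbb R^k$ list the proportions of ports of each colour. Distances between vectors are taken in the maximum norm.

\begin{lem}\label{lem:gadget}
There is a set $\Pi$, consisting of the permutations of one non-uniform probability vector, with the following property. For each $\delta>0$ and all large $N$, there is a gadget with $\Theta(N)$ vertices and $\Theta(N)$ ports in which $\nu(\sigma)$ is within $\delta$ of $\Pi$ for all but an exponentially small (in $N$) proportion of the colourings $\sigma$.
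\end{lem}

\begin{proof}
For a probability vector $y\in\mathbb R^k$ and $t=(t_2,\dots,t_{k+1})$, let
\[
W_j(y)=\sum_c(1-y_c)^j,\qquad
\Psi_t(y)=\sum_{j=2}^{k+1}t_j\log W_j(y)-k\log\sum_cy_c^{1+1/k}.
\]
Take $t=(0,\dots,0,1)$ and $y_c=(1+z_c)/k$, where $\sum_c z_c=0$. The linear term of $\Psi_t$ in $z$ vanishes, and the quadratic term is
\[
\frac{k+1}{2}\Bigl(\frac1{(k-1)^2}-\frac1{k^2}\Bigr)\sum_cz_c^2 .
\]
So the uniform vector does not maximise $\Psi_t$, and this remains true for nearby $t$. The function $t\mapsto\max_y\Psi_t(y)$ is convex, and hence differentiable almost everywhere. Fix a nearby point of differentiability $t$ with all $t_j>0$ and $\sum_j jt_j<k+1$. At every maximiser $y$, the numbers $\log W_j(y)$ are the partial derivatives of this function. So all maximisers give the same first $k$ power sums of the numbers $1-y_c$, and they are permutations of one another. Let $\Pi$ be the set of maximisers.

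Take $N$ left vertices with $k+1$ half-edges each. For each $j$, take $n_j=\lfloor t_jN\rfloor$ right vertices with $j$ slots each. Add $m=(k+1)N-\sum_j jn_j$ further slots, which will be the ports. Match half-edges to slots uniformly at random, and merge parallel edges. Let $Z$ be the number of colourings of the resulting gadget.

A \emph{word} $\omega$ assigns a colour to each slot. Its weight $w(\omega)$ is the product, over right vertices, of the number of colours absent from their slots. Call $\omega$ \emph{admissible} if each colour $c$ occurs $(k+1)N_c$ times for an integer $N_c$, and put $x_c=N_c/N$. Only admissible words arise from colourings of the left vertices. By Stirling's formula, the expected number of colourings of the gadget that give $\omega$ is
\begin{equation}\label{eq:first}
w(\omega)\binom{N}{(N_c)_c}\binom{(k+1)N}{((k+1)N_c)_c}^{-1}=e^{O(\log N)}\,w(\omega)\prod_cx_c^{kN_c}.
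\end{equation}
For a probability vector $y$, define a probability distribution on all words by
\[
\mathbb P_y(\omega)=w(\omega)\prod_{\text{slots }i}y_{\omega(i)}\Big/\prod_jW_j(y)^{n_j}.
\]
Under $\mathbb P_y$, the colours of the ports are independent with law $y$. Let $x(y)$ be the probability vector proportional to $(y_c^{1+1/k})_c$. For admissible $\omega$,
\begin{equation}\label{eq:tilt}
w(\omega)\prod_cx(y)_c^{kN_c}=e^{N\Psi_t(y)+O(1)}\,\mathbb P_y(\omega).
\end{equation}

The product in~\eqref{eq:first} does not increase if $x$ is replaced by another probability vector. So $\mathbb EZ\geq e^{N\Psi_t(y)-O(\log N)}\mathbb P_y(\omega\text{ is admissible})$. If $y$ is positive, this probability tends to $(k+1)^{1-k}$, because the numbers of ports of the first $k-1$ colours become equidistributed modulo $k+1$. By continuity, $\mathbb EZ\geq e^{N\max\Psi_t-o(N)}$.

Let $Z'$ count the colourings with $\nu(\sigma)$ further than $\delta$ from $\Pi$. For each of the at most $(N+1)^k$ vectors $x$, apply~\eqref{eq:tilt} with the $y$ that has $x(y)=x$. If $y$ is further than $\delta/2$ from $\Pi$, then $\Psi_t(y)$ falls short of its maximum by a constant. Otherwise the words that contribute to $Z'$ have exponentially small probability under $\mathbb P_y$, by Hoeffding's inequality. Hence $\mathbb EZ'\leq e^{-cN}\mathbb EZ$ for some $c>0$, and some outcome has $Z'\leq e^{-cN}Z$.
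\end{proof}

Fix $\delta>0$ so that distinct members of $\Pi$ are more than $3\delta$ apart, and let $B$ be the gadget of Lemma~\ref{lem:gadget}. If $\nu(\sigma)$ is within $\delta$ of $y\in\Pi$, call $y$ the \emph{phase} of $\sigma$. A chain of $B$ is \emph{large} if it carries at least $\delta m$ ports, and \emph{small} otherwise. Let $R_\alpha(\sigma)$ be the hypercube obtained from $\sigma$ by swapping sets of small $\alpha$-chains. Call $\sigma$ \emph{typical} if it has a phase and, for each $\alpha$, more than half of $R_\alpha(\sigma)$ has the same phase.

\begin{lem}\label{lem:typical}
All but an exponentially small proportion of the colourings of $B$ are typical. Suppose that two typical colourings differ by swapping a set of $\alpha$-chains. If the set contains no large $\alpha$-chain, their phases are equal. If it contains every large $\alpha$-chain, their phases are related by the transposition of $\alpha$.
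\end{lem}

\begin{proof}
Swapping one small chain moves $\nu$ by less than $\delta$, and so cannot lead from one phase to another. Suppose a phase occupies a set $A$ of at most half the points of some $R_\alpha(\sigma)$. By the first inequality of~\eqref{eq:cube}, which holds on any hypercube, at least $|A|$ edges leave $A$. They all end at colourings with no phase. So the number of atypical colourings is $O(N)$ times the number with no phase.

Two typical colourings in the same $R_\alpha(\sigma)$ both have its majority phase. For the last statement, first exchange the colours of $\alpha$ throughout one of the two colourings; the result is still typical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Take two copies of $B$ and a perfect matching of their $2m$ ports. Join each matched pair by a new path, a \emph{connector}, of length $\ell$ or $\ell+1$, where $\ell\geq4$ is an even constant to be chosen. The resulting graph $G$ has $\Theta(N)$ vertices and maximum degree at most $k+1$. The new vertices have degree $2<k$, and deleting them leaves a bipartite graph. So $\cK_k(G)$ is connected, by Lemma~\ref{lem:lvm}.

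Consider a colouring of the two copies. A connector whose ends are coloured from $\alpha$ is \emph{suitable} if its parity allows it to be coloured entirely from $\alpha$. For a constant $\eta>0$, call the colouring \emph{good} if it is typical on each copy and, for every $\alpha$, any two large $\alpha$-chains (in the same copy or not) are joined by at least $\eta N$ suitable connectors.

Choose the matching and the parities uniformly at random. Fix a colouring of the copies and two large $\alpha$-chains. Reveal the partner and the parity of an unmatched port of the first chain, and do this $\lfloor\delta m/4\rfloor$ times. Each time, we obtain a suitable connector to the second chain with conditional probability at least $\delta/8$. If $\eta$ is small enough, the probability of fewer than $\eta N$ successes is exponentially small. There are boundedly many large chains. So, by Lemma~\ref{lem:typical} and averaging, we can fix the matching and the parities so that all but a proportion $e^{-c_1N}$ of the colourings of the copies are good. Here $c_1>0$ does not depend on $\ell$.

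Given the colours of its ends, a path of length $\ell$ has $(k-1)^\ell/k+O(1)$ colourings. Choose $\ell$ so large that the number of extensions to $G$ of a colouring of the copies varies by a factor of at most $e^{c_1N/2}$.

Call a colouring of $G$ good if its restriction to the copies is good. Let $A_1$ and $A_2$ be the sets of good colourings of $G$ in which the two phases are, respectively, equal and different. By symmetry all phases of $B$ are equally likely, and $2\leq|\Pi|\leq k!$. So each of the two possibilities accounts for a constant proportion of the colourings of the copies. By the choice of $\ell$, the number of colourings of $G$ that are not good is $O(e^{-c_1N/2})|A_i|$ for $i=1,2$.

Call a good colouring \emph{linked} if, for every $\alpha$, all the large $\alpha$-chains of the copies lie in one $\alpha$-chain of $G$. Given a good colouring of the copies, the connectors are coloured independently, and a suitable connector is coloured entirely from $\alpha$ with probability at least $k^{-\ell}$. Hence the set $A_i^*$ of linked colourings in $A_i$ contains all but an exponentially small proportion of $A_i$.

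A Kempe change from $A_i^*$ swaps all of the large $\alpha$-chains or none of them. If the result is good, then by Lemma~\ref{lem:typical} both phases are unchanged or both are transposed, and so the result is in $A_i$. Thus every edge of $\cK_k(G)$ that leaves $A_i^*$ ends in $A_i\setminus A_i^*$ or at a colouring that is not good. As $\cK_k(G)$ has maximum degree $O(N)$, there are at most $e^{-c_2N}|A_i^*|$ such edges, for some $c_2>0$. One of the disjoint sets $A_1^*$ and $A_2^*$ contains at most half of all colourings, and its indicator function shows that $\lambda(G)\leq2e^{-c_2N}$.

Finally, $\cK_k(G)$ is the Cartesian product of the graphs $\cK_k(G')$ over the components $G'$ of $G$. So some component has $\lambda(G')=\lambda(G)$. These values are positive and tend to zero, so we obtain infinitely many connected graphs as required.
\end{proof}

\section{Final Remarks}\label{sec:final}

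Together, the two theorems locate the threshold exactly.

\begin{corollary}
Let $k\geq3$ and $\Delta$ be integers. The WSK algorithm with $k$ colours has polynomial mixing time on the class of all graphs of maximum degree at most $\Delta$ on which it is ergodic if and only if $k\geq\Delta$.
\end{corollary}

\begin{proof}
If $k<\Delta$, use Theorem~\ref{thm:slow}. Let $k\geq\Delta$. If the algorithm is ergodic on $G$, then no component of $G$ is $K_{k+1}$ or, for $k=3$, the prism~\cite{BBFJ}. Since $\lambda(G)$ is the minimum of $\lambda$ over the components, Theorem~\ref{thm:fast} applies.
\end{proof}

We have made no attempt to optimise the exponent in Theorem~\ref{thm:fast}, and we do not know its true value. Some polynomial loss is needed in Proposition~\ref{prop:surplus}. If the $i$th vertex of an $n$-vertex path has the list $\{i,i+1\}$ modulo $3$, then the tree changes form a path on $n+1$ colourings, whose spectral gap has order $n^{-2}$.

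It would also be interesting to allow lists without any surplus. Wang~\cite{Wang} has shown that Theorem~\ref{thm:mohar} extends to all degree-assignments of $3$-connected graphs, and we expect Theorem~\ref{thm:fast} to do the same.

\begin{conjecture}
Let $G$ be a $3$-connected graph on $n$ vertices that is neither complete nor the triangular prism, and let $L$ be a degree-assignment with colours in $[k]$. Then the graph of Kempe changes between $L$-colourings has spectral gap at least $(nk)^{-O(1)}$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BBFJ} M.~Bonamy, N.~Bousquet, C.~Feghali and M.~Johnson. On a conjecture of Mohar concerning Kempe equivalence of regular graphs. \emph{J. Combin. Theory Ser. B}, 135:179--199, 2019.

\bibitem{BDL} M.~Bonamy, V.~Delecroix and C.~Legrand-Duchesne. Kempe changes in degenerate graphs. arXiv:2112.02313.

\bibitem{ERT} P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor. Choosability in graphs. \emph{Congr. Numer.}, 26:125--157, 1980.

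\bibitem{FJP} C.~Feghali, M.~Johnson and D.~Paulusma. Kempe equivalence of colourings of cubic graphs. \emph{European J. Combin.}, 59:1--10, 2017.

\bibitem{GSV} A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region. \emph{J. ACM}, 62(6):50, 2015.

\bibitem{Jerrum} M.~Jerrum. A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph. \emph{Random Structures Algorithms}, 7:157--165, 1995.

\bibitem{JS} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.}, 18:1149--1178, 1989.

\bibitem{LVM} M.~Las Vergnas and H.~Meyniel. Kempe classes and the Hadwiger conjecture. \emph{J. Combin. Theory Ser. B}, 31:95--104, 1981.

\bibitem{LP} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. Second edition, American Mathematical Society, 2017.

\bibitem{LV} T.~\L uczak and E.~Vigoda. Torpid mixing of the Wang--Swendsen--Koteck\'y algorithm for sampling colorings. \emph{J. Discrete Algorithms}, 3:92--100, 2005.

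\bibitem{Mizgerd} C.~Mizgerd. The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings. arXiv:2612.51126.

\bibitem{Mohar} B.~Mohar. Kempe equivalence of colorings. In \emph{Graph Theory in Paris}, pages 287--297. Birkh\"auser, 2007.

\bibitem{MS1} B.~Mohar and J.~Salas. A new Kempe invariant and the (non)-ergodicity of the Wang--Swendsen--Koteck\'y algorithm. \emph{J. Phys. A}, 42:225204, 2009.

\bibitem{MS2} B.~Mohar and J.~Salas. On the non-ergodicity of the Swendsen--Wang--Koteck\'y algorithm on the kagom\'e lattice. \emph{J. Stat. Mech.}, P05016, 2010.

\bibitem{PS} A.~Panconesi and A.~Srinivasan. The local nature of $\Delta$-coloring and its algorithmic applications. \emph{Combinatorica}, 15:255--280, 1995.

\bibitem{Sly} A.~Sly. Computational transition at the uniqueness threshold. In \emph{Proc. FOCS 2010}, pages 287--296.

\bibitem{Vigoda} E.~Vigoda. Improved bounds for sampling colorings. \emph{J. Math. Phys.}, 41:1555--1569, 2000.

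\bibitem{WYZ} C.~Wang, Y.~Yoshida and Z.~Zhang. Approximate colorwise tensorization of entropy and optimal mixing of the Wang--Swendsen--Koteck\'y dynamics. arXiv:2607.10119.

\bibitem{Wang} H.~Wang. Degree-list Kempe equivalence for 3-connected graphs. arXiv:2610.35701.

\bibitem{WSK} J.-S. Wang, R.~H. Swendsen and R.~Koteck\'y. Antiferromagnetic Potts models. \emph{Phys. Rev. Lett.}, 63:109--112, 1989.

\bibitem{Yang} X.~Yang. Glauber dynamics for sampling colorings: rapid mixing above $(1+1/\mathrm e)\Delta$ via hidden hard-core models. arXiv:2611.04699.

\end{thebibliography}

\end{document}
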